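\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}\newtheorem*{definition1}{Definition}

\newcommand{\Div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb{R}}
\numberwithin{equation}{section}

\begin{document}
\title{Almost critical regularity conditions on one entry of the velocity gradient for the 3d Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask how small a part of the velocity gradient can guarantee the regularity of suitable weak solutions to the 3d Navier-Stokes equations. We prove that a solution is regular if the single entry $\partial_3u_3$ belongs locally to $L^q_tL^p_x$ with $3/p+3/q<2$. Nothing is assumed on the other eight entries or on the scaled energy. In particular, $\partial_3u_3\in L^\infty_tL^p_x$ is sufficient for every $p$ above the scaling invariant exponent $3/2$. Every pair with $3/p+2/q<2$ is admissible if the scaled energy grows at most like a small power. For an off-diagonal entry we obtain regularity when $2/p+2/q<1$. The main step, valid for all nine entries, is an almost critical bound on the scaled energy. It comes from a Liouville theorem for the time-averaged Reynolds stress.
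\end{abstract}

\noindent {\bf MSC(2020):} 35Q30, 35B65, 76D03. \\
{\bf Keywords:} Navier-Stokes equations, suitable weak solutions, regularity, one entry of the velocity gradient.

\section{Introduction}

We study the interior regularity of solutions to the incompressible Navier-Stokes equations in three space dimensions,
\begin{equation}\label{NS}
u_t-\Delta u+u\cdot\nabla u+\nabla\Pi=0,\qquad \Div u=0,
\end{equation}
with velocity $u=(u_1,u_2,u_3)$ and pressure $\Pi$. We write $x_h=(x_1,x_2)$, $u_h=(u_1,u_2)$, $\nabla_h=(\partial_1,\partial_2)$, and
\begin{align*}
&B(x,r)=\{y\in\R^3:|y-x|<r\}, && B(r)=B(0,r),\\
&Q(x,t,r)=B(x,r)\times(t-r^2,t), && Q(r)=Q(0,0,r).
\end{align*}

\begin{definition1}[Suitable weak solutions]
We call $(u,\Pi)$ a suitable weak solution in $Q(1)$ if
\begin{itemize}
\item[(i)] $u\in L^\infty_tL^2_x(Q(1))$, $\nabla u\in L^2(Q(1))$ and $\Pi\in L^{3/2}(Q(1))$;
\item[(ii)] \eqref{NS} holds in the sense of distributions;
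\item[(iii)] $(\partial_t-\Delta)|u|^2+2|\nabla u|^2+\Div\big((|u|^2+2\Pi)u\big)\le0$ in the sense of distributions.
\end{itemize}
\end{definition1}

A point of $B(1)\times(-1,0]$ is regular if $u$ is bounded in a relative neighborhood of it, and singular otherwise. Caffarelli, Kohn and Nirenberg \cite{CKN} showed that the origin is regular if $r^{-1}\iint_{Q(r)}|\nabla u|^2$ is small for all small $r$. By Gustafson, Kang and Tsai \cite{GKT}, other scaled norms of $\nabla u$ can be used as well. In terms of integrability, the scaling invariant condition is
\begin{equation}\label{crit}
\nabla u\in L^q_tL^p_x,\qquad \frac3p+\frac2q=2.
\end{equation}

Seregin \cite{Se1} raised the question of the minimal conditions that imply regularity. Wang and Wu \cite{WW} approached it by discarding entries of $\nabla u$. They proved that the six entries of $\nabla_hu$ suffice in the criterion of \cite{CKN}. They also proved that smallness of the three entries of $\nabla u_3$ suffices, provided a scaled norm of the whole gradient is bounded. For related results under such an a priori bound, see \cite{WZ,KRZ,KN}.

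Without an a priori bound, criteria at or near the critical scaling are known for one row or one column of $\nabla u$. The study of one velocity component began with Neustupa and Penel \cite{NP}. Chae and Wolf \cite{CW} proved regularity for $u_3\in L^q_tL^p_x$ with $3/p+2/q<1$, and Wang, Wu and Zhang \cite{WWZ} reached equality with a Lorentz norm in time. Critical Sobolev and Besov norms of $u_3$ are treated in \cite{CZ,HLLZ,GXZ}, and critical norms of $\partial_3u$ in \cite{CFZ} and its references.

Much less is known in the extreme case of a single entry. After the work of Penel and Pokorn\'y \cite{PP} and of Zhou and Pokorn\'y \cite{ZP}, Cao and Titi \cite{CT} proved regularity in $\R^3$ under either of the conditions
\begin{align}
&\partial_3u_3\in L^q_tL^p_x,\qquad \frac3p+\frac2q\le\frac34+\frac3{2p},\quad p>2,\label{ct1}\\
&\partial_1u_3\in L^q_tL^p_x,\qquad \frac3p+\frac2q\le\frac12+\frac3{2p},\quad p>3.\label{ct2}
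\end{align}
These ranges have since been refined, for instance by Fang and Qian \cite{FQ}. To our knowledge, all the known ones stay at a positive distance from the critical line in \eqref{crit}.

The purpose of this paper is to give a one-entry criterion whose range comes arbitrarily close to that line. Throughout, $1\le p,q\le\infty$.

\begin{theorem}\label{the1}
Let $(u,\Pi)$ be a suitable weak solution to \eqref{NS} in $Q(1)$. If
\begin{equation}\label{main}
\partial_3u_3\in L^q_tL^p_x(Q(1)),\qquad \frac3p+\frac3q<2,
\end{equation}
then $(0,0)$ is a regular point. In particular, this holds if $\partial_3u_3\in L^\infty_tL^p_x(Q(1))$ for some $p>3/2$.
\end{theorem}

For $q=\infty$ the theorem covers the whole subcritical range. Thus, apart from the endpoint $p=3/2$, one diagonal entry does the same work as all nine entries in \eqref{crit}. The range \eqref{main} strictly contains \eqref{ct1}. By rotation, $\partial_3u_3$ may be replaced by the rate of strain $e\cdot(e\cdot\nabla)u$ in any fixed direction $e$. We also have the following version for the Cauchy problem.

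\begin{coro}\label{coro}
Let $u$ be a Leray-Hopf solution in $\R^3\times(0,T)$ with initial datum in $H^1(\R^3)$. If $\partial_3u_3\in L^q(0,T;L^p(\R^3))$ with $3/p+3/q<2$, then $u$ is smooth in $\R^3\times(0,T]$.
\end{coro}

For finite $q$, condition \eqref{main} misses the critical line by $1/q$. The next result shows that this gap is tied to strong concentration of energy.

\begin{theorem}\label{the2}
Let $(u,\Pi)$ be a suitable weak solution to \eqref{NS} in $Q(1)$, and let $0<\gamma\le1$. Suppose that for some $K$,
\begin{equation}\label{gam}
\frac1r\int_{B(x,r)}|u(y,t)|^2dy\le Kr^{-\gamma}
\end{equation}
for all $B(x,r)\subset B(1)$ and almost all $t\in(-1,0)$. If
\begin{equation}\label{gampq}
\partial_3u_3\in L^q_tL^p_x(Q(1)),\qquad \frac3p+\frac{2+\gamma}q<2,
\end{equation}
then $(0,0)$ is a regular point.
\end{theorem}

Condition \eqref{gam} always holds with $\gamma=1$, so Theorem \ref{the2} contains Theorem \ref{the1}. Our third result concerns an off-diagonal entry and strictly enlarges the range \eqref{ct2}.

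\begin{theorem}\label{the3}
Let $(u,\Pi)$ be a suitable weak solution to \eqref{NS} in $Q(1)$. If $j\ne k$ and
\[
\partial_ju_k\in L^q_tL^p_x(Q(1)),\qquad \frac2p+\frac2q<1,
\]
then $(0,0)$ is a regular point.
\end{theorem}

We do not reach the critical line itself. The full subcritical range also remains open for $\partial_3u_3$ when $q<\infty$, and for off-diagonal entries.

As in \cite{CW}, we first bound the scaled energy and then use this bound to prove regularity. The bound in \cite{CW} comes from the energy flux through horizontal planes. It requires control of $u_3$, which a single derivative does not provide. We use the momentum equation instead.

Suppose that the scaled energy grows faster than $r^{-\beta}$, and rescale at a point where it nearly attains a new maximum. The rescaled energy $M$ is large. We show that it persists for a time $M^{-1-\beta}$, and we average $u\otimes u/M$ over this time. In the limit we obtain a nonzero positive semidefinite measure $\mu$ whose mass in $B(r)$ is at most $r^{1-\beta}$. This growth is too slow to support anything invariant along a line. Hence control of one derivative of $u_3$ removes both $u_3$ and the pressure from the limit, and $\mu$ satisfies $\Div_h\Div_h\mu=0$. A convex test function then gives $\mu=0$, a contradiction. So the scaled energy is $O(r^{-\beta})$ for every $\beta>0$. With refined Sobolev inequalities, this lets us estimate $u_3$, $\nabla_hu$ and $\nabla u$ in turn, with arbitrarily small losses.

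Several ingredients come from earlier work. Testing the momentum balance with a convex function goes back to Seregin and \v Sver\'ak \cite{SS}, and resembles the monotonicity formula for stationary varifolds. Rescalings in which the viscosity disappears are used for Type II singularities by Seregin \cite{Se2}. The estimate of $\nabla_hu$ in terms of $u_3$ is due to Kukavica and Ziane \cite{KZ}. Lebesgue estimates for the equation of $u_3$ are a familiar tool in this subject, see \cite{ZP}. The localization follows \cite{NP}.

Section 2 fixes the notation and collects the auxiliary lemmas. Theorems \ref{the1} and \ref{the2} and Corollary \ref{coro} are proved in Section 3, and Theorem \ref{the3} in Section 4. The appendix reduces the local problem to a forced problem in $\R^3$.

\section{Notations and some auxiliary lemmas}

We write $\|\cdot\|_p$ for the norm of $L^p(\R^3)$, $p'$ for the conjugate exponent, and $R_i$ for the Riesz transforms. The scaled energy is
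\[
E(u;x,t,r)=\frac1r\int_{B(x,r)}|u(y,t)|^2dy .
\]

Most of the work concerns the forced system
\begin{equation}\label{NSf}
u_t-\Delta u+u\cdot\nabla u+\nabla\Pi=f,\qquad \Div u=\Div f=0,\qquad \Pi=\sum_{i,k}R_iR_k(u_iu_k)
\end{equation}
in $\R^3$. For $T<\infty$, a \emph{strong solution on $[0,T)$} is a solution of \eqref{NSf} such that $u\in C([0,T);H^m)$ and $f\in L^1(0,T;H^m)$ for every $m$. No bound on $u$ as $t\to T$ is assumed. The energy identity gives
\begin{equation}\label{energy}
\sup_{t<T}\|u(t)\|_2^2+\int_0^T\|\nabla u\|_2^2\,dt<\infty .
\end{equation}

We begin with known facts about suitable weak solutions.

\begin{lemma}\label{known}
Let $(u,\Pi)$ be a suitable weak solution in $Q(1)$.
\begin{itemize}
\item[(i)] The singular set is relatively closed in $B(1)\times(-1,0]$, and its one-dimensional parabolic Hausdorff measure is zero.
\item[(ii)] All spatial derivatives of $u$ are bounded on each compact set of regular points.
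\item[(iii)] If $u\in L^\infty_tL^6_x(Q(x_0,t_0,r))$ for some $r>0$, then $(x_0,t_0)$ is regular.
\end{itemize}
\end{lemma}

Part (i) is in \cite{CKN,Lin} and part (ii) in \cite{Serrin}. In (iii), the quantity $\rho^{-2}\iint_{Q(x_0,t_0,\rho)}|u|^3$ tends to zero with $\rho$. By iterating the pressure decay estimate \cite[Lemma 2.3]{WW}, the same holds with $|\Pi|^{3/2}$ in place of $|u|^3$. The one-scale criterion of \cite{Lin} then applies to a small cylinder $Q(x_0,t_0,\rho)$ and to its nearby translates.

We shall use two cases of the refined Sobolev inequality \cite{Led}. For $g\in H^1(\R^3)$,
\begin{equation}\label{refined}
\|g\|_3^3\le C\|\nabla g\|_2^2\sup_{s>0}s\|e^{s\Delta}g\|_\infty,\qquad
\|g\|_4^4\le C\|\nabla g\|_2^2\sup_{s>0}s\|e^{s\Delta}g\|_\infty^2 .
\end{equation}

\begin{lemma}\label{sob}
Let $u\in H^m(\R^3;\R^3)$ for all $m$, and suppose that $\int_{B(x,r)}|u|^2\le Ar$ for all $x$ and $r$. Then, for $k=1,2,3$,
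\begin{align}
\|\partial_ku\|_3^3&\le CA^{1/2}\|\nabla\partial_ku\|_2^2, & \|u\|_4^4&\le CA\|\nabla u\|_2^2,\label{s1}\\
\|u_3\|_6^6&\le CA\|\nabla(u_3^2)\|_2^2, & \|u\|_{12}^4&\le CA\|\nabla^2u\|_2^2 .\label{s2}
\end{align}
\end{lemma}

\begin{proof}
Summing over dyadic annuli gives $\|e^{s\Delta}|u|^2\|_\infty\le CA/s$. Hence
\[
\|e^{s\Delta}u\|_\infty\le C(A/s)^{1/2},\qquad \|e^{s\Delta}\nabla u\|_\infty\le CA^{1/2}/s .
\]
The first three inequalities follow from \eqref{refined} applied to $\partial_ku$, $u$ and $u_3^2$. Applied to $|u|^2$, it gives $\|u\|_6^6\le CA\|u\|_6^2\|\nabla u\|_3^2$, so $\|u\|_6^2\le CA^{1/2}\|\nabla u\|_3$. By the Sobolev inequality,
\[
\|u\|_{12}^4\le C\|\nabla|u|^2\|_2^2\le C\|u\|_6^2\|\nabla u\|_3^2\le CA^{1/2}\|\nabla u\|_3^3 .
\]
It remains to use \eqref{s1}.
\end{proof}

The next lemma gives a lower bound on the time needed to bring a large amount of energy into a ball.

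\begin{lemma}\label{persist}
For $0<\beta<1$ there is $M_0(\beta)\ge1$ with the following property. Let $M\ge M_0$ and $\tau=M^{-1-\beta}$. Let $v$ be a strong solution of \eqref{NSf} on an interval containing $[-\tau,0]$, with $\int_{-\tau}^0\|f\|_\infty dt\le1$ and
\begin{equation}\label{morrey}
\int_{B(x,r)}|v(t)|^2\le Mr^{1-\beta}\qquad\text{for all } x\in\R^3,\ r>0,\ t\in[-\tau,0].
\end{equation}
Then
\begin{equation}\label{diss}
D:=\sup_{x}\int_{-\tau}^0\int_{B(x,1)}|\nabla v|^2\le CM,
\end{equation}
and
\begin{equation}\label{stay}
\int_{B(2)}|v(t)|^2\ge\int_{B(1)}|v(0)|^2-\frac M4\qquad\text{for all }t\in[-\tau,0].
\end{equation}
\end{lemma}

\begin{proof}
Note that $D<\infty$. Put $\eta=M^{1/2}\tau^{1/2-\beta/4}=M^{-\beta(1-\beta)/4}$. Fix $x$, and cover $B(x,4)$ by balls $B_i\subset B(x,6)$ of radius $\tau^{1/2}$ with bounded overlap. By \eqref{morrey}, $\|v\|_{L^2(B_i)}\le\eta\tau^{-1/4}$. The Gagliardo-Nirenberg inequality gives
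\begin{align*}
\int_{B_i}|v|^3&\le C\|v\|_{L^2(B_i)}^{3/2}\|\nabla v\|_{L^2(B_i)}^{3/2}+C\tau^{-3/4}\|v\|_{L^2(B_i)}^3\\
&\le C\eta\tau^{-1/4}\Big(\|v\|_{L^2(B_i)}^{1/2}\|\nabla v\|_{L^2(B_i)}^{3/2}+\tau^{-3/4}\|v\|_{L^2(B_i)}^2\Big).
\end{align*}
We sum over $i$ and integrate in time, using H\"older's inequality in both steps. This yields
\begin{equation}\label{cubic}
\int_{-\tau}^0\int_{B(x,4)}|v|^3\le C\eta\big(M^{1/4}D^{3/4}+M\big)\le C\eta(M+D).
\end{equation}

Split the pressure of $v$ as $\Pi_1+\Pi_2$, where $\Pi_1=\sum R_iR_k(v_iv_k1_{B(x,4)})$. By the Calder\'on-Zygmund theorem, $\|\Pi_1\|_{3/2}\le C\|v\|_{L^3(B(x,4))}^2$. By \eqref{morrey}, on $B(x,2)$ we have
\[
|\Pi_2|\le C\int_{|y-x|\ge4}\frac{|v(y)|^2}{|y-x|^3}\,dy\le CM .
\]
Take a smooth $\phi$ with $1_{B(x,1)}\le\phi\le1_{B(x,2)}$ and with derivatives bounded independently of $x$. The local energy identity reads
\[
\frac d{dt}\int|v|^2\phi+2\int|\nabla v|^2\phi=\int\Big(|v|^2\Delta\phi+(|v|^2+2\Pi_1+2\Pi_2)\,v\cdot\nabla\phi+2\phi f\cdot v\Big).
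\]
After integration in time, the terms with $\Delta\phi$, $\Pi_2$ and $f$ are at most $C(\tau M+\tau M^{3/2}+M^{1/2})\le CM^{1/2}$. Together with \eqref{cubic}, this gives for $t\in[-\tau,0]$
\[
\int_{B(x,1)}|v(0)|^2+2\int_t^0\int_{B(x,1)}|\nabla v|^2\le\int_{B(x,2)}|v(t)|^2+C\eta(M+D)+CM^{1/2}.
\]
Take $t=-\tau$ and the supremum over $x$. Since $\eta\to0$ as $M\to\infty$, we obtain \eqref{diss} for large $M$. The same inequality with $x=0$ then gives \eqref{stay}.
\end{proof}

The following Liouville theorem is the source of the gain in this paper. The indices $a,b$ always run over $\{1,2\}$.

\begin{lemma}\label{liouville}
Let $\mu=(\mu_{ab})$ be a Radon measure on $\R^3$ with values in the symmetric positive semidefinite $2\times2$ matrices. Suppose that $\tr\mu(B(r))\le r^{1-\beta}$ for some $\beta>0$ and all $r\ge1$. Suppose also that for some $j\in\{1,2,3\}$,
\begin{equation}\label{limiteq}
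\partial_j\partial_3\sum_{a,b}\partial_a\partial_b\,\mu_{ab}=0\quad\text{in }\mathcal D'(\R^3).
\end{equation}
Then $\mu=0$.
\end{lemma}

\begin{proof}
Positivity gives $|\mu_{ab}|\le\tr\mu$. Let $\Lambda$ be a finite sum of derivatives of the $\mu_{ab}$ such that $\partial_k\Lambda=0$ for some $k$. We claim that $\Lambda=0$. Indeed, for $\phi\in C_0^\infty(\R^3)$ and $H\ge1$,
\[
\Lambda(\phi)=\Lambda(\phi_H),\qquad\text{where }\ \phi_H=\frac1H\int_0^H\phi(\cdot-he_k)\,dh .
\]
The function $\phi_H$ is supported in $B(CH)$, and each of its derivatives is $O(1/H)$. Hence $|\Lambda(\phi)|\le CH^{-\beta}$, which tends to zero. Applying the claim twice to \eqref{limiteq}, we get
\begin{equation}\label{divdiv}
\sum_{a,b}\partial_a\partial_b\,\mu_{ab}=0 .
\end{equation}

Let $\psi(x_h)=(1+|x_h|^2)^{1/2}$, so that $\nabla_h^2\psi\ge\psi^{-3}I$. Take $0\le g\in C_0^\infty(\R)$, and take $0\le\zeta\in C_0^\infty(\R^2)$ equal to one on the unit disc. Test \eqref{divdiv} with $g(x_3)\psi(x_h)\zeta(x_h/L)$, where $L\ge1$. The terms in which a derivative falls on $\zeta$ are bounded by $C/L$ and supported in $B(CL)$. Therefore
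\[
\int g\,\psi^{-3}\zeta(x_h/L)\,d\tr\mu\le\int g\,\zeta(x_h/L)\,\nabla_h^2\psi:d\mu\le CL^{-\beta}.
\]
Letting $L\to\infty$ gives $\int g\psi^{-3}d\tr\mu=0$. Since $g$ is arbitrary, $\mu=0$.
\end{proof}

Our last lemma reduces the $H^1$ estimate to one integral involving $u_3$. For a strong solution on $[0,T)$ and $t_1<T$, set
\[
Y=1+\sup_{t\le t_1}\|\nabla u(t)\|_2^2+\int_0^{t_1}\|\nabla^2u\|_2^2\,dt,\qquad
J=\int_0^{t_1}\!\int_{\R^3}u_3^2|\nabla u|^2dxdt .
\]

\begin{lemma}\label{reduce}
Let $u$ be a strong solution on $[0,T)$, and suppose that for some $0<\beta<1$,
\begin{equation}\label{almost}
\sup\big\{r^\beta E(u;x,t,r):x\in\R^3,\ 0\le t<T,\ r>0\big\}<\infty .
\end{equation}
Then Lemma \ref{sob} applies to $u(t)$, $t\le t_1$, with $A=CY^\beta$. Moreover,
\begin{equation}\label{YJ}
Y\le CY^{3\beta/2}(1+J).
\end{equation}
The constants may depend on $u$ and $\beta$, but not on $t_1$.
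\end{lemma}

\begin{proof}
For $r\ge1/Y$, \eqref{almost} gives $E\le CY^\beta$. For $r\le1/Y$ we have $E\le Cr\|u\|_6^2\le CrY\le C$. This proves the first statement.

For each $k$, differentiating \eqref{NSf} gives
\begin{equation}\label{dk}
\frac12\frac d{dt}\|\partial_ku\|_2^2+\|\nabla\partial_ku\|_2^2=-\sum_{i,l}\int\partial_ku_i\,\partial_iu_l\,\partial_ku_l+\int\partial_kf\cdot\partial_ku .
\end{equation}
The time integral of the last term is at most $\frac18\sup_t\|\partial_ku\|_2^2+C$, and will be absorbed.

First sum \eqref{dk} over $k=1,2$, and argue as in \cite{KZ}. Each cubic term with $i=3$ or $l=3$ contains the factor $\partial_ku_3$, and we integrate by parts in $x_k$. Let $G=(\partial_au_b)$. By the Cayley-Hamilton theorem, the terms with $i,l\le2$ add up to
\[
\tr(G^2G^T)=(\tr G)(|G|^2-\det G)=-\partial_3u_3\,(|G|^2-\det G),
\]
and here we integrate by parts in $x_3$. Thus the cubic terms are bounded by $C\int|u_3||\nabla u||\nabla\nabla_hu|$. Young's inequality gives
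\[
\int_0^{t_1}\|\nabla\nabla_hu\|_2^2\,dt\le C(1+J).
\]
Consequently, by \eqref{s1},
\begin{equation}\label{L3}
\int_0^{t_1}\|\nabla_hu\|_3^3\,dt\le CY^{\beta/2}(1+J),\qquad \int_0^{t_1}\|\nabla u\|_3^3\,dt\le CY^{1+\beta/2}.
\end{equation}

Now sum \eqref{dk} over $k=1,2,3$. If $k\le2$ or $i\le2$, the cubic term contains a horizontal derivative. If $k=i=3$, it contains $\partial_3u_3=-\Div_hu_h$. Hence
\[
Y\le C+C\int_0^{t_1}\|\nabla_hu\|_3\|\nabla u\|_3^2\,dt\le CY^{\beta/2}(1+J)^{1/3}Y^{2/3},
\]
which is \eqref{YJ}.
\end{proof}

\section{Proofs of Theorems \ref{the1} and \ref{the2}}

The theorems follow from two propositions. The first one holds for any entry of the gradient.

\begin{proposition}\label{prop1}
Let $u$ be a strong solution on $[0,T)$, and let $0<\gamma\le1$. Assume that
\begin{equation}\label{gam2}
E(u;x,t,r)\le Kr^{-\gamma}\qquad\text{for }x\in\R^3,\ 0\le t<T,\ 0<r\le1 .
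\end{equation}
Assume also that for some $j\in\{1,2,3\}$,
\[
\partial_ju_3\in L^q(0,T;L^p(\R^3)),\qquad \frac3p+\frac{2+\gamma}q<2 .
\]
Then \eqref{almost} holds for every $0<\beta<1$.
\end{proposition}

\begin{proof}
For $r\ge1$, the quantity $r^\beta E$ is bounded by \eqref{energy}. So it suffices to treat small $\beta$. The hypothesis implies $p>3/2$ and
\[
\alpha:=2-\frac3p-\frac2q>\frac\gamma q .
\]
We may therefore take $\beta\in(0,1)$ so small that
\begin{equation}\label{delta}
\delta:=\frac\alpha\gamma-\beta-\frac{1+\beta}q>0 .
\end{equation}

\emph{Step 1. Rescaling.} For $t<T$ let
\[
N(t)=\sup\big\{r^\beta E(u;x,s,r):x\in\R^3,\ 0\le s\le t,\ r>0\big\}.
\]
This is finite, since $u$ is bounded in $L^2\cap L^\infty$ on $[0,t]$. Suppose that \eqref{almost} fails. Take $t_n\uparrow T$, so that $N_n=N(t_n)\to\infty$. Choose $x_n$, $r_n$ and $s_n\le t_n$ with
\[
r_n^\beta E(u;x_n,s_n,r_n)\ge N_n/2 .
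\]
Then $s_n\to T$, and $r_n\le1$ for large $n$. Put $M_n=N_nr_n^{-\beta}$, which tends to infinity. By \eqref{gam2} we have $M_n\le2Kr_n^{-\gamma}$, and so
\begin{equation}\label{rM}
r_n\le CM_n^{-1/\gamma}\le CM_n^{-1}.
\end{equation}
For large $n$ define, for $-1\le t\le0$,
\[
v^n(x,t)=r_nu(x_n+r_nx,s_n+r_n^2t),\qquad f^n(x,t)=r_n^3f(x_n+r_nx,s_n+r_n^2t).
\]
From now on we omit $n$ from $v^n$ and $M_n$, and $o(\cdot)$ refers to $n\to\infty$. The field $v$ solves \eqref{NSf} with force $f^n$. By the definition of $N_n$, it satisfies \eqref{morrey} on $[-1,0]$, and
\begin{equation}\label{lower}
\int_{B(1)}|v(0)|^2\ge\frac M2 .
\end{equation}
Let $F(t)=\|\partial_jv_3(t)\|_p$. Scaling and \eqref{rM} give
\begin{equation}\label{scaled}
\|F\|_{L^q(-1,0)}\le Cr_n^\alpha\le CM^{-\alpha/\gamma},\qquad \int_{-1}^0\|f^n\|_\infty dt\le Cr_n\le CM^{-1}.
\end{equation}

\emph{Step 2. Averaging in time.} Let $\tau=M^{-1-\beta}$. Choose $0\le\chi\in C_0^\infty(-\tau,0)$ with
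\[
\int\chi\,dt=1,\qquad \chi\le C/\tau,\qquad |\chi'|\le C/\tau^2,
\]
and write $\langle g\rangle=\int\chi(t)g(t)\,dt$. By H\"older's inequality, \eqref{scaled} and \eqref{delta},
\begin{equation}\label{Fav}
\frac1\tau\int_{-\tau}^0F\,dt\le C\tau^{-1/q}M^{-\alpha/\gamma}=CM^{-\beta-\delta}.
\end{equation}
Lemma \ref{persist} applies for large $n$. With \eqref{lower} and \eqref{morrey}, it gives for each fixed $R\ge1$
\begin{equation}\label{av}
\Big\langle\int_{B(2)}|v|^2\Big\rangle\ge\frac M4,\qquad
\Big\langle\|v\|_{H^1(B(R))}^2\Big\rangle\le C_R\frac M\tau=C_RM^{2+\beta}.
\end{equation}

\emph{Step 3. The third component is negligible.} We claim that for each fixed $R\ge1$,
\begin{equation}\label{v3}
\Big\langle\int_{B(R)}v_3^2\Big\rangle=o(M).
\end{equation}
Fix $H\ge1$. For $0\le h\le H$ let
\[
g_h=v_3(\cdot+he_j)-v_3=\int_0^h\partial_jv_3(\cdot+se_j)\,ds .
\]
With constants depending on $R$ and $H$, we have
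\[
\|g_h\|_{L^{3/2}(B(R))}\le CF,\qquad \|g_h\|_{L^2(B(R))}\le CM^{1/2},\qquad \|g_h\|_{L^6(B(R))}\le C\|v\|_{H^1(B(R+H))}.
\]
Since $\|g_h\|_{L^2}\le\|g_h\|_{L^{3/2}}^{2/3}\|g_h\|_{L^6}^{1/3}$, H\"older's inequality in time, \eqref{Fav} and \eqref{av} give
\[
\big\langle\|g_h\|_{L^2(B(R))}^2\big\rangle\le CM^{1/2}\langle F\rangle^{2/3}\big\langle\|v\|_{H^1(B(R+H))}^2\big\rangle^{1/6}\le CM^{(5+\beta)/6}=o(M),
\]
uniformly in $h$.

Next, a given point lies in $B(R)+he_j$ only for $h$ in an interval of length at most $2R$. Hence, by \eqref{morrey},
\[
\frac1H\int_0^H\!\int_{B(R)}v_3^2(x+he_j)\,dxdh\le\frac{2R}H\int_{B(R+H)}|v|^2\le\frac{2R(R+H)^{1-\beta}}H\,M .
\]
Average the inequality $v_3^2\le2v_3^2(\cdot+he_j)+2g_h^2$ over $h\in[0,H]$. We obtain
\[
\limsup_{n\to\infty}\frac1M\Big\langle\int_{B(R)}v_3^2\Big\rangle\le\frac{4R(R+H)^{1-\beta}}H .
\]
Letting $H\to\infty$ proves \eqref{v3}.

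\emph{Step 4. The momentum equation.} Fix $\Theta\in C_0^\infty(\R^3)$ and set
\[
\varphi=\nabla\partial_3\partial_j\Theta-(\Delta\partial_j\Theta)\,e_3 .
\]
This field is divergence free. Since $\Div v=0$, its pairing with $v$ involves only the controlled entry:
\[
\int v\cdot\varphi=-\int v_3\,\Delta\partial_j\Theta=\int\partial_jv_3\,\Delta\Theta,
\qquad\text{so}\qquad\Big|\int v\cdot\varphi\Big|\le CF .
\]
Test the equation for $v$ with $\chi(t)\varphi(x)$. The pressure drops out, and
\[
\Big\langle\int v\otimes v:\nabla\varphi\Big\rangle=-\int\chi'\Big(\int v\cdot\varphi\Big)dt-\Big\langle\int v\cdot\Delta\varphi\Big\rangle-\Big\langle\int f^n\cdot\varphi\Big\rangle .
\]
By \eqref{Fav}, the first term on the right is at most $C\tau^{-1}M^{-\beta-\delta}=CM^{1-\delta}$ in absolute value. The second is $O(M^{1/2})$ by \eqref{morrey}. The third is $O(\tau^{-1}M^{-1})=O(M^\beta)$ by \eqref{scaled}. So the left side is $o(M)$.

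The terms of $v\otimes v:\nabla\varphi$ that contain $v_3$ contribute $o(M)$, by \eqref{v3}, \eqref{morrey} and the Cauchy-Schwarz inequality. Since $\varphi_b=\partial_b\partial_3\partial_j\Theta$ for $b=1,2$, we conclude that
\begin{equation}\label{virial}
\sum_{a,b}\int\langle v_av_b\rangle\,\partial_a\partial_b\partial_3\partial_j\Theta\,dx=o(M).
\end{equation}

\emph{Step 5. The limit.} The measures $M^{-1}\langle v_h\otimes v_h\rangle\,dx$ are positive semidefinite, and they are locally bounded by \eqref{morrey}. A subsequence converges weakly-$*$ to a positive semidefinite measure $\mu$ with $\tr\mu(B(r))\le r^{1-\beta}$ for all $r>0$. By \eqref{virial}, $\mu$ satisfies \eqref{limiteq}. Lemma \ref{liouville} gives $\mu=0$. On the other hand, \eqref{av} and \eqref{v3} give $\tr\mu(\overline{B(2)})\ge1/4$. This contradiction proves the proposition.
\end{proof}

The second proposition holds in the whole subcritical range.

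\begin{proposition}\label{prop2}
Let $u$ be a strong solution on $[0,T)$ that satisfies \eqref{almost} for every $0<\beta<1$. If
\[
\partial_3u_3\in L^q(0,T;L^p(\R^3)),\qquad \frac3p+\frac2q<2,
\]
then $\sup_{t<T}\|\nabla u(t)\|_2<\infty$.
\end{proposition}

\begin{proof}
Put $\theta=\frac3{2p}+\frac1q<1$, and fix $0<\beta<2(1-\theta)/15$. We use the notation of Lemma \ref{reduce}. All time norms are taken over $(0,t_1)$, and constants do not depend on $t_1$. By Lemma \ref{sob} with $A=CY^\beta$ and by \eqref{energy},
\[
\|u\|_{L^4_tL^{12}_x}^4\le CY^{1+\beta},\qquad \|u\|_{L^\infty_tL^4_x}^4\le CY^{1+\beta},\qquad \|u\|_{L^4_tL^4_x}^4\le CY^\beta .
\]
Interpolate between these three spaces with the weights $\frac3{2p}$, $\frac1q$ and $1-\theta$. The resulting exponents are $4p'$ in space and $4q'$ in time, so
\begin{equation}\label{interp}
\|u\|_{L^{4q'}_tL^{4p'}_x}^4\le CY^{\theta+\beta}.
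\end{equation}

Multiplying the equation for $u_3$ by $u_3^3$ gives
\[
\frac14\frac d{dt}\|u_3\|_4^4+\frac34\|\nabla(u_3^2)\|_2^2=3\int\Pi\,u_3^2\,\partial_3u_3+\int f_3u_3^3 .
\]
Since $2\le2p'<6$, the Calder\'on-Zygmund theorem yields
\[
\Big|\int\Pi\,u_3^2\,\partial_3u_3\Big|\le\|\Pi\|_{2p'}\|u_3\|_{4p'}^2\|\partial_3u_3\|_p\le C\|\partial_3u_3\|_p\|u\|_{4p'}^4 .
\]
The time integral of the force term is at most $\frac1{16}\sup_t\|u_3\|_4^4+C$. Integrating in time and using \eqref{interp}, we get
\[
\int_0^{t_1}\|\nabla(u_3^2)\|_2^2\,dt\le CY^{\theta+\beta}.
\]
By \eqref{s2}, it follows that $\int_0^{t_1}\|u_3\|_6^6\,dt\le CY^{\theta+2\beta}$. Combining this with \eqref{L3},
\[
J\le\Big(\int_0^{t_1}\|u_3\|_6^6\,dt\Big)^{1/3}\Big(\int_0^{t_1}\|\nabla u\|_3^3\,dt\Big)^{2/3}\le CY^{\frac{2+\theta}3+\beta}.
\]
Now \eqref{YJ} gives $Y\le CY^{\frac{2+\theta}3+\frac{5\beta}2}$. By the choice of $\beta$, the exponent is less than one. Hence $Y$ is bounded independently of $t_1$.
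\end{proof}

\begin{proof}[Proof of Theorem \ref{the2}]
Suppose that $(0,0)$ is singular. Let $v$ be the strong solution on $[t_0,T_*)$ given by Lemma \ref{local}. By \eqref{compare}, the assumptions \eqref{gam} and \eqref{gampq} carry over to $v$. After a shift of time, $v$ therefore satisfies the hypotheses of Proposition \ref{prop1} with $j=3$. Propositions \ref{prop1} and \ref{prop2} show that $\|\nabla v(t)\|_2$ is bounded on $[t_0,T_*)$. This contradicts Lemma \ref{local}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{the1}]
Since $u\in L^\infty_tL^2_x(Q(1))$, condition \eqref{gam} holds with $\gamma=1$. Now apply Theorem \ref{the2}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro}]
By weak-strong uniqueness, $u$ agrees with the local $H^1$ solution as long as the latter exists. Suppose that its maximal time satisfies $T^*\le T$. Then $u$ is a strong solution with $f=0$ on $[T^*/2,T^*)$, and $\|\nabla u(t)\|_2$ is unbounded there. This contradicts Propositions \ref{prop1} and \ref{prop2}, applied with $\gamma=1$.
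\end{proof}

\begin{remark}
The extra term $\gamma/q$ in \eqref{gampq} is needed only in \eqref{Fav}. It appears because Lemma \ref{persist} keeps the energy in place for a time close to $M^{-1}$, which is shorter than the turnover time $M^{-1/2}$.
\end{remark}

\begin{remark}
Both propositions allow a smooth force. With such a force, finite time singularities have been constructed by OpenAI; see Lei and Ren \cite{LR}. No diagonal entry of the gradient of such a solution can satisfy \eqref{main} up to the singular time.
\end{remark}

\section{Proof of Theorem \ref{the3}}

\begin{proof}[Proof of Theorem \ref{the3}]
After a permutation of the coordinates, we may assume that the given entry is $\partial_1u_3$. Note that $p>2$ and $3/p+3/q<2$.

Suppose that $(0,0)$ is singular. Let $v$ be the strong solution given by Lemma \ref{local}, with time shifted so that it is defined on $[0,T)$. By \eqref{compare}, the function $F(t)=\|\partial_1v_3(t)\|_p$ belongs to $L^q(0,T)$. Proposition \ref{prop1} with $j=1$ and $\gamma=1$ shows that $v$ satisfies \eqref{almost} for every $0<\beta<1$. Let $Y$ and $J$ be the quantities of Lemma \ref{reduce} for $v$.

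Write $x'=(x_2,x_3)$. Since $v(t)$ is supported in $B(1)$, integration in $x_1$ gives
\[
\|v_3\|_{L^p_{x'}L^\infty_{x_1}}\le CF .
\]
Let $s=2p/(p-2)\in[2,\infty)$. By Minkowski's inequality, the Gagliardo-Nirenberg inequality in $x'$, and H\"older's inequality in $x_1$,
\[
\|\nabla v\|_{L^s_{x'}L^2_{x_1}}\le\|\nabla v\|_{L^2_{x_1}L^s_{x'}}\le C\|\nabla v\|_2^{1-2/p}\|\nabla^2v\|_2^{2/p}.
\]
Put $\kappa=1-2/p-2/q>0$. Using H\"older's inequality in space and then in time, and \eqref{energy}, we find
\begin{align*}
J&\le C\int_0^{t_1}F^2\,\big(\|\nabla v\|_2^2\big)^{\frac2q+\kappa}\big(\|\nabla^2v\|_2^2\big)^{\frac2p}dt\\
&\le C\|F\|_{L^q}^2\,Y^{\frac2q}\Big(\int_0^{t_1}\|\nabla v\|_2^2\,dt\Big)^{\kappa}\,Y^{\frac2p}\le CY^{1-\kappa}.
\end{align*}
Choose $\beta<2\kappa/3$. Then \eqref{YJ} gives $Y\le CY^{1-\kappa+3\beta/2}$, so $Y$ is bounded independently of $t_1$. This contradicts Lemma \ref{local}.
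\end{proof}

\appendix
\section{Appendix}

For completeness we carry out the localization used above. The method is that of \cite{NP}.

\begin{lemma}\label{local}
Let $(u,\Pi)$ be a suitable weak solution in $Q(1)$ for which $(0,0)$ is singular. Then there exist times $-1<t_0<T_*\le0$ and a strong solution $v$ of \eqref{NSf} on $[t_0,T_*)$ with the following properties. It is supported in $B(1/2)$, and $\|\nabla v(t)\|_2$ is unbounded on $[t_0,T_*)$. Moreover, almost everywhere in $B(1/2)\times(t_0,T_*)$,
\begin{equation}\label{compare}
|v|\le|u|+C,\qquad |\partial_jv_k|\le|\partial_ju_k|+C\quad(1\le j,k\le3).
\end{equation}
\end{lemma}

\begin{proof}
Let $S$ be the set of singular points in $\overline{B(1/2)}\times[-1/4,0]$. By Lemma \ref{known}(i), the images of $S$ under $(x,t)\mapsto|x|$ and $(x,t)\mapsto t$ are compact null sets. So there are $0<\rho_1<\rho_2<1/2$ and $t_0\in(-1/4,0)$ such that $S$ meets neither $\{\rho_1\le|x|\le\rho_2\}$ nor $\{t=t_0\}$. Since $(0,0)\in S$, there is a first time $T_*\in(t_0,0]$ at which $\overline{B(\rho_2)}$ contains a singular point $x_*$. Necessarily $|x_*|<\rho_1$.

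Let $\Sigma=\{\rho_1<|x|<\rho_2\}$. By Lemma \ref{known}(ii), all spatial derivatives of $u$ are bounded near $\overline\Sigma$, uniformly for $t\in[t_0,T_*]$. We have $-\Delta\Pi=\sum\partial_iu_k\partial_ku_i$ and $\Pi\in L^{3/2}$. Interior elliptic estimates therefore show that $\Pi$ and all its spatial derivatives belong to $L^{3/2}_tL^\infty_x$ near $\overline\Sigma$. By \eqref{NS}, the same is true of $u_t$.

Take $\phi\in C_0^\infty(B(\rho_2))$ with $\phi=1$ near $\overline{B(\rho_1)}$. The function $u\cdot\nabla\phi$ is supported in $\Sigma$ and has mean zero. The Bogovski\u\i\ operator of $\Sigma$ \cite[Section III.3]{Galdi} is a linear right inverse of the divergence. For every $m$, it maps the mean zero functions in $H_0^m(\Sigma)$ boundedly into $H_0^{m+1}(\Sigma)$. Let $w$ be the image of $u\cdot\nabla\phi$, extended by zero. For every $m$,
\[
w\in L^\infty(t_0,T_*;H^m),\qquad w_t\in L^{3/2}(t_0,T_*;H^m).
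\]

Set $v=\phi u-w$. Then $\Div v=0$, $v=u$ in $B(\rho_1)$, and $v=0$ outside $B(\rho_2)$. Since $v$ and $\nabla v$ are bounded on $\Sigma$, \eqref{compare} holds. The field
\[
g=v_t-\Delta v+v\cdot\nabla v+\nabla(\phi\Pi)
\]
vanishes outside $\overline\Sigma$ and belongs to $L^{3/2}(t_0,T_*;H^m)$ for every $m$. Thus $v$ solves \eqref{NSf}, with $f$ the Leray projection of $g$. All points of $\overline{B(\rho_2)}\times[t_0,T_*)$ are regular, so $v$ is bounded in each $H^m$ on compact subintervals of $[t_0,T_*)$. By the equation, $v\in C([t_0,T_*);H^m)$.

Finally, if $\|\nabla v(t)\|_2$ were bounded, then $u$ would belong to $L^\infty(t_0,T_*;L^6(B(\rho_1)))$. By Lemma \ref{known}(iii), the point $(x_*,T_*)$ would be regular, contrary to its choice.
\end{proof}

\end{document}
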